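\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ie}{\frac{1}{\eps}}
\DeclareMathOperator{\plog}{polylog}
\newcommand{\mypara}[1]{\paragraph{\textbf{\emph{#1}}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Construction of $\eps$-approximations of Terrains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $\R^d$, and let $\cQ_k$ be the family of convex polytopes whose facets are normal to $k$ prescribed directions. A weighted $\eps$-approximation of $\mu$ is a finitely supported probability measure $\nu$ with
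\[
\sup_{R\in\cQ_k}|\nu(R)-\mu(R)|\le\eps .
\]
Phillips showed that if $\mu$ is uniform on a domain made of $n$ constant-size polytopes, such as a terrain, then one with $O(\ie\plog\ie)$ points can be built deterministically in $O(n\frac{1}{\eps^4}\plog\ie)$ time.

We give a short, self-contained proof, which also saves two logarithmic factors in the size. Splitting at medians produces a few sets whose weights control all the ranges, and Gaussian elimination discards points while keeping those weights exact. The proof needs no low-discrepancy coloring, no merge-and-halve schedule, and no lattice point theorem.
\end{abstract}

\section{Introduction}

A small weighted sample can stand in for a terrain: to estimate the volume inside a region, one adds up the weights of the sample points there. For additive error $\eps$, random sampling needs about $1/\eps^2$ points. When the sides of the regions have prescribed directions, Phillips~\cite{Phi08} showed how to find roughly $1/\eps$ points that suffice. This paper proves his theorem, running time included, using medians and linear equations.

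\mypara{$\eps$-approximations.}
Fix directions $\beta_1,\ldots,\beta_k$ in $\R^d$. A \emph{range} is a set
\[
\{x\in\R^d : \ip{\beta_i}{x}\in I_i \text{ for } i=1,\ldots,k\},
\]
where the $I_i$ are intervals, bounded or not. We write $\cQ_k$ for the family of ranges. It contains every \emph{$k$-oriented polytope}, meaning every convex polytope with facet normals among the $\pm\beta_i$. The coordinate directions give the family $\cR_d$ of axis-parallel boxes.

A \emph{weighted $\eps$-approximation} of a probability measure $\mu$ is a probability measure $\nu$, on finitely many points of the support of $\mu$, with $|\nu(R)-\mu(R)|\le\eps$ for all $R\in\cQ_k$. Its \emph{size} is the number of points, and it is \emph{unweighted} if they all have the same weight. To approximate $(\cD,\cQ_k)$, where the domain $\cD$ is finite or has positive volume, is to approximate the uniform measure on $\cD$.

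Throughout, $0<\eps\le\frac12$, logarithms are binary, and arithmetic on reals has unit cost. The dimension $d$, the number $k$, and the number $k'$ of facet directions of an input polytope are constants. This is the setting of~\cite{Phi08}, which works with constant $k$ and constant-size polytopes; see also Remark~\ref{rem:kprime}.

\mypara{Earlier constructions.}
The main theorem of~\cite[Section 4]{Phi08} concerns a domain $\cD\subset\R^d$ decomposed into $n$ convex $k'$-oriented polytopes. It deterministically constructs a weighted $\eps$-approximation of $(\cD,\cQ_k)$ of size
\[
O\Big((k+k')\tfrac1\eps\log^{2k}\tfrac1\eps\,\plog(\log\tfrac1\eps)\Big)
\quad\text{in time}\quad
O\Big((k+k')\,n\tfrac1{\eps^4}\plog\tfrac1\eps\Big).
\]
The proof has four ingredients. Skriganov's lattice point theorem~\cite{Skr98}, which rests on ergodic theory, discretizes each polytope. The Beck--Fiala theorem~\cite{BF81} gives colorings that halve a point set. A schedule of merges and halvings, extending Chazelle and Matou\v{s}ek~\cite{CM96}, controls the time and the accumulated error. Finally, a reduction of Matou\v{s}ek~\cite{Mat91} handles weights.

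The later treatments of general measures that we know also pass through colorings; see Aistleitner, Bilyk, and Nikolov~\cite{ABN18}, Bansal and Nikolov~\cite[Chapter 1]{BN26}, and Smirnov and Vershynin~\cite{SV26}. In~\cite{ABN18,SV26} a continuous measure is first replaced by a random sample. With Nikolov's discrepancy bound~\cite{Nik17}, this route shows that boxes admit approximations of size $O(\ie\log^{d-1/2}\ie)$. For $d\ge2$ that is smaller than our bound, but it uses much deeper tools and does not give the deterministic running time above.

\mypara{Our results.}
We use none of the four ingredients. The observation is that weights make the problem easier. If weights may vary, then $s$ points can reproduce the measures of any $s$ sets \emph{exactly}, and $s=O(\ie\plog\ie)$ well-chosen sets determine the measure of every range to within $\eps$. So one linear system compresses any finite weighted set. The same step, used once per dimension, discretizes a simplex. This proves Phillips's theorem with a smaller size bound.
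\begin{itemize}
\item For a domain $\cD$ decomposed into $n$ convex $k'$-oriented polytopes, we construct a weighted $\eps$-approximation of $(\cD,\cQ_k)$ of size $O(\ie\log^{2k-2}\ie)$ in time $O(n\frac1{\eps^4}\log^{6k-6}\ie)$ (Theorem~\ref{thm:main}).
\end{itemize}
The only subroutines taken for granted are Gaussian elimination and linear-time weighted medians. Short additional arguments, not needed for Theorem~\ref{thm:main}, cover the other three kinds of domain in~\cite{Phi08}.
\begin{itemize}
\item For $n$ points, we construct an unweighted $\eps$-approximation of size $O(\ie\log^{2k-1}\ie)$ in time $O(n\frac1{\eps^2}\plog\ie)$. The time in~\cite{Phi08} is $O(n\frac1{\eps^3}\plog\ie)$.
\item For a piecewise-linear terrain, the size is $O(\ie\log^4\ie)$ for every constant $k$.
\item For a smooth terrain and rectangles in its base, the size is $O(\ie\log^2\ie)$.
\end{itemize}

The individual tools are old, and the contribution is their combination. The closest argument is that of Bohus~\cite{Boh90}, who builds colorings by holding block sums fixed with linear equations, and obtains discrepancy $O(\log^3 n)$ for rectangles. Being exact on large canonical sets and estimating small ones trivially is also the pattern of the partial coloring proofs in~\cite{Bec89,Mat99}. Alternately enlarging a weighted set and pruning it by linear algebra is the recombination method of Litterer and Lyons~\cite{LL12}. Other sources are named where they are used.

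\mypara{Roadmap.}
Section~\ref{sec:tools} proves two lemmas, and Section~\ref{sec:discrete} combines them to compress a finite set. Section~\ref{sec:poly} samples a simplex and deduces the main theorem. Section~\ref{sec:smooth} treats smooth terrains.

\section{Exact Weights and Test Sets}
\label{sec:tools}

Let $X$ be a set of $n$ points, some of which may coincide in $\R^d$. For $\mu:X\to\R$ and any set $S$, write $\mu(S)=\sum_{p\in S\cap X}\mu(p)$. Two weightings \emph{agree} on a family $\cF$ if they give the same weight to each set in $\cF$. A point is \emph{fractional} if its weight lies strictly between $0$ and $1$.

\mypara{Exact weights.}
The first lemma is the usual proof of Carath\'eodory's theorem. We process the points in batches, as Tchernychova~\cite{Tch15} does.

\begin{lemma}
\label{lem:exact}
Given $\mu:X\to[0,1]$, an integer $s\ge1$, and a family $\cF$ of at most $s$ subsets of $X$, we can find in $O(ns^2)$ time a weighting $\nu:X\to[0,1]$ that agrees with $\mu$ on $\cF$ and has at most $s$ fractional points.
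\end{lemma}

\begin{proof}
Start from $\nu=\mu$. While more than $s$ points are fractional, pick $s+t$ of them, with $t\le s$ as large as possible. By Gaussian elimination find linearly independent vectors $z_1,\ldots,z_t$, supported on these points, with $z_i(S)=0$ for all $S\in\cF$. Move $\nu$ in direction $z_1$ as far as $[0,1]^X$ allows. Some point $p$ with $z_1(p)\ne0$ now has weight $0$ or $1$. Subtract multiples of $z_1$ from $z_2,\ldots,z_t$ so that they vanish at $p$; they stay independent. Continue with $z_2$, and so on.

Later moves do not touch $p$, so the batch removes at least $t$ fractional points. It takes $O(s^3)$ time. Every batch but the last has $t=s$, so there are at most $n/s$ batches.
\end{proof}

\mypara{Test sets.}
For $1\le j\le k$, a \emph{$j$-corner} is a set $\{x:\ip{\beta_i}{x}\le a_i\text{ for }i=1,\ldots,j\}$. The sets on which we ask for agreement come from a range tree~\cite{Ben79} that is cut off after $\ell$ splits in total. The error recurrence is the one familiar from $(t,m,s)$-nets~\cite[Chapter 4]{Nie92}.

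\begin{lemma}
\label{lem:test}
Let $\ell\ge0$ be an integer, let $1\le j\le k$, and let $\mu\ge0$ be a weighting with $\mu(X)\le2^\ell\delta$. There is a list $\cF(X,j,\ell)$ of fewer than $2^{\ell+1}(\ell+1)^{j-1}$ subsets of $X$, computable in $O(n)$ time per set, with the following property. If a weighting $\nu\ge0$ agrees with $\mu$ on the list, then $\nu(X)=\mu(X)$ and
\[
|\nu(C)-\mu(C)|\le(\ell+1)^{j-1}\delta\qquad\text{for every $j$-corner $C$.}
\]
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell=0$ or $X$ is empty, list only $X$. Then $\nu(C)$ and $\mu(C)$ both lie in $[0,\delta]$.

Otherwise, let $p$ be a weighted median of $X$ in direction $\beta_j$, with ties broken arbitrarily. That is, the set $X^-$ of points before $p$ and the set $X^+$ of points after $p$ each weigh at most $\mu(X)/2$. Put
\[
\cF(X,j,\ell)=\big\{\{p\}\big\}\;\cup\;\cF(X^-,j,\ell-1)\;\cup\;\cF(X^+,j,\ell-1)\;\cup\;\cF(X^-,j-1,\ell-1).
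\]
When $j=1$, omit the last list and the terms $\ell^{j-2}$ below. Since $\ell^{j-1}+\ell^{j-2}\le(\ell+1)^{j-1}$, the number of sets is at most
\[
1+2(2^\ell\ell^{j-1}-1)+2^\ell\ell^{j-2}<2^{\ell+1}(\ell+1)^{j-1}.
\]
Each recursive call lists one set and finds at most one weighted median, which takes $O(n)$ time~\cite[Problem 9-2]{CLRS}.

Suppose $\nu$ agrees with $\mu$ on the list. They agree on $\{p\}$, and by induction on $X^-$ and $X^+$, hence on $X$. Now take a $j$-corner $C$. The point $p$ contributes no error.
\begin{itemize}
\item If $a_j<\ip{\beta_j}{p}$, then $C$ misses $X^+$, and its error on $X^-$ is at most $\ell^{j-1}\delta$.
\item Otherwise the $j$th inequality holds on all of $X^-$. There $C$ acts as a $(j-1)$-corner and has error at most $\ell^{j-2}\delta$. (If $j=1$, it contains $X^-$ and has no error there.) Its error on $X^+$ is at most $\ell^{j-1}\delta$.
\end{itemize}
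In both cases the total is at most $(\ell+1)^{j-1}\delta$.
\end{proof}

\section{Constructing $\eps$-approximations for Discrete Point Sets}
\label{sec:discrete}

The algorithm builds the list of Lemma~\ref{lem:test} and passes it to Lemma~\ref{lem:exact}.

\begin{theorem}
\label{thm:thin}
Given $\mu:X\to[0,1]$ and an integer $s\ge1$, we can find in $O(ns^2)$ time a weighting $\nu:X\to[0,1]$ with at most $s$ fractional points such that $\nu(X)=\mu(X)$ and
\[
|\nu(R)-\mu(R)|=O\Big(\frac{\mu(X)}{s}\log^{2k-2}(2s)\Big)\qquad\text{for all }R\in\cQ_k .
\]
\end{theorem}

\begin{proof}
Take the largest integer $\ell\ge0$ with $2^{\ell+1}(\ell+1)^{k-1}\le s+1$. Then $\ell+1\le\log(2s)$, and maximality gives $2^{-\ell}<4(\ell+2)^{k-1}/s$. Set $\delta=2^{-\ell}\mu(X)$ and apply Lemma~\ref{lem:exact} to $\cF(X,k,\ell)$, which has at most $s$ sets.

On the finite set $X$, each slab $\ip{\beta_i}{x}\in I_i$ is the difference of two nested halfspaces of the form $\ip{\beta_i}{x}\le a$. Multiplying out, the indicator of $R$ is a signed sum of $2^k$ indicators of $k$-corners. By Lemma~\ref{lem:test} its error is at most $2^k(\ell+1)^{k-1}\delta$, which is the stated bound.
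\end{proof}

If $\mu(X)=1$, then $\nu$ has at most $s$ points of nonzero weight, since either all of them are fractional or there is only one. Take $s$ to be
\[
g(\eps)=\big\lceil c\,\tfrac1\eps\log^{2k-2}\tfrac1\eps\big\rceil,
\]
with the constant $c$ large enough that the error is at most $\eps$. This gives the form used for the main theorem.

\begin{corollary}
\label{cor:weighted}
For a probability measure on $n$ points, a weighted $\eps$-approximation of size at most $g(\eps)$ can be constructed in $O(n\,g(\eps)^2)$ time.
\end{corollary}

\mypara{Unweighted case.}
To obtain equal weights, we follow Bohus~\cite{Boh90} and repeat the step on the points that are still fractional.

\begin{corollary}
\label{cor:unweighted}
For a set $X$ of $n$ points, an unweighted $\eps$-approximation $P\subseteq X$ of $(X,\cQ_k)$ of size $O(\ie\log^{2k-1}\ie)$ can be constructed in $O(n\frac1{\eps^2}\log^{4k-2}\ie)$ time.
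\end{corollary}

\begin{proof}
Let $N=\Theta(\ie\log^{2k-1}\ie)$ be a power of two, with a large enough implied constant. If $N\ge n$, return $X$. Otherwise give every point weight $N/n$. For $s=N,N/2,\ldots,1$, apply Theorem~\ref{thm:thin} to the currently fractional points. They weigh at most $2s$ in total, so each round changes the weight of any range by $O(\log^{2k-2}(2N))$.

At the end at most one point is fractional. The total weight is the integer $N$, so none is. The $N$ points of weight $1$ form a set $P$ with
\[
\left|\frac{|R\cap P|}{N}-\frac{|R\cap X|}{n}\right|=O\Big(\frac{\log^{2k-1}(2N)}{N}\Big)
\]
for every range $R$, and this is at most $\eps$. The time is $O(nN^2)$.
\end{proof}

\section{Sampling from Simplices and Polytopes}
\label{sec:poly}

We now use two evident properties of $\cQ_k$: its ranges are convex, and it is closed under translation and positive scaling.

\mypara{Cones and simplices.}
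A simplex is a cone over one of its facets. Scaled copies of a sample of the facet therefore give a sample of the simplex, as in the conical product rules of numerical integration~\cite{HMS56}. We compress after each dimension to keep the sample small.

\begin{lemma}
\label{lem:simplex}
For a $d$-dimensional simplex $\Delta$, a weighted $\eps$-approximation of $(\Delta,\cQ_k)$ of size $O(g(\eps))$ can be constructed in $O(\ie\, g(\eps)^3)$ time.
\end{lemma}

\begin{proof}
Let $v_0,\ldots,v_d$ be the vertices, and let $\mu_j$ be the uniform probability measure on the face spanned by $v_0,\ldots,v_j$. Put $\eta=\eps/(2d)$ and $m=\lceil2d/\eta\rceil$. Starting from $\nu_0=\mu_0$, we construct a weighted $2j\eta$-approximation $\nu_j$ of $\mu_j$ of size at most $g(\eta)$, for $j=1,\ldots,d$.

Write $\phi(t,y)=(1-t)v_j+ty$. Let $Y$ have law $\mu_{j-1}$, and let $T\in(0,1]$ be independent of $Y$ with $\Pr[T\le t]=t^j$. Then $\phi(T,Y)$ has law $\mu_j$, because the section of the cone at parameter $t$ is a scaled copy of its base, with volume proportional to $t^{j-1}$. We make two replacements, and bound their effect on the probability of a range $R$.
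\begin{itemize}
\item Replace $T$ by $T'=\lceil mT\rceil/m$. For fixed $y$, the set $\{t:\phi(t,y)\in R\}$ is an interval. It splits at most two of the cells $(\frac{i-1}m,\frac im]$, and each cell has probability at most $j/m$. So the change is at most $2j/m\le\eta$.
\item Replace $Y$ by an independent $Y'$ with law $\nu_{j-1}$. For fixed $t>0$, the set $\{y:\phi(t,y)\in R\}$ is a range. So the change is at most $2(j-1)\eta$.
\end{itemize}
The law of $\phi(T',Y')$ is explicit. It gives weight $\big((\frac im)^j-(\frac{i-1}m)^j\big)\nu_{j-1}(y)$ to the point $\phi(\frac im,y)$, for $1\le i\le m$, so it has at most $m\,g(\eta)$ points. Compress it by Corollary~\ref{cor:weighted}, with error $\eta$, to obtain $\nu_j$. The three errors add up to at most $2j\eta$, and the step takes $O(m\,g(\eta)^3)$ time.
\end{proof}

The main theorem follows at once.

\begin{theorem}
\label{thm:main}
Let $\cD\subset\R^d$ be decomposed into $n$ convex $d$-dimensional polytopes that are $k'$-oriented or, more generally, have at most $2k'$ facets each. A weighted $\eps$-approximation of $(\cD,\cQ_k)$ of size $O(\ie\log^{2k-2}\ie)$ can be constructed deterministically in $O(n\frac1{\eps^4}\log^{6k-6}\ie)$ time.
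\end{theorem}

\begin{proof}
Triangulate the polytopes into $M=O(n)$ simplices $\Delta_1,\ldots,\Delta_M$. Lemma~\ref{lem:simplex} gives a weighted $\frac\eps2$-approximation of each. Their average, with coefficients $\operatorname{vol}(\Delta_i)/\operatorname{vol}(\cD)$, is a weighted $\frac\eps2$-approximation of $(\cD,\cQ_k)$ on $O(M g(\eps))$ points. Compress it by Corollary~\ref{cor:weighted} with error $\frac\eps2$. The result has size at most $g(\frac\eps2)$, and the total time is $O(M\ie\,g(\eps)^3)$.
\end{proof}

\begin{remark}
\label{rem:kprime}
The size bound does not depend on $k'$ at all. The time depends on $k'$ only through the triangulation, which for $d\le3$ has $O(k'n)$ simplices. No constant depends on the directions themselves or on the shapes of the polytopes.
\end{remark}

\mypara{Piecewise-linear terrains.}
The \emph{terrain} with base $B\subset\R^2$ and height function $h:B\to\R$ is the set of points $(p,z)$ with $p\in B$ and $z$ between $0$ and $h(p)$. For terrains, Phillips states a size bound in which the exponent of the logarithm is $4$ for every $k$. To obtain it, we show that only $d$ directions matter at a time. Matou\v{s}ek~\cite{Mat99} makes such a reduction geometrically. We use the degree reduction from the algebraic proof of the Sauer--Shelah lemma~\cite{Smo97}.

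\begin{lemma}
\label{lem:dim}
If $k>d$, then Theorem~\ref{thm:thin}, and hence all the results derived from it, hold with $d$ in place of $k$ in the exponents.
\end{lemma}

\begin{proof}
The indicator of a $k$-corner is a product $f_1\cdots f_k$, where $f_i$ is the indicator of $\ip{\beta_i}{x}\le a_i$. Any $d+1$ of the directions satisfy a nontrivial relation $\sum c_i\beta_i=0$. Among the corresponding $d+1$ inequalities, suppose that $x$ violates exactly those with $c_i>0$, and $x'$ exactly those with $c_i<0$. Then $\sum c_i\ip{\beta_i}{x-x'}>0$, which is impossible. So one of these two patterns never occurs, and some product of $d+1$ factors, each $f_i$ or $1-f_i$, vanishes identically. Expanding it expresses the product of these $f_i$ as a signed sum of shorter products.

By repeating this, we write $f_1\cdots f_k$ as a signed sum of $O(1)$ products of at most $d$ of the $f_i$. On $X$, each such product is the indicator of a corner in some $d$ of the directions. In the proof of Theorem~\ref{thm:thin} we may therefore use the union of the lists $\cF(X,d,\ell)$ over all choices of $d$ directions, with the largest $\ell\ge0$ such that $\binom kd2^{\ell+1}(\ell+1)^{d-1}\le s$. The error is $O((\ell+1)^{d-1}2^{-\ell}\mu(X))$, as required. If there is no such $\ell$, then $s=O(1)$ and the single set $X$ suffices.
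\end{proof}

If $h$ is linear on a triangle, cut the triangle where $h$ changes sign. Up to a set of volume zero, the terrain over it consists of at most two convex polytopes with at most six facets each. Theorem~\ref{thm:main} and Lemma~\ref{lem:dim}, with $d=3$, now give the following.

\begin{corollary}
\label{cor:terrain}
Let $\cD$ be a terrain whose base is divided into $n$ triangles, with $h$ linear on each. A weighted $\eps$-approximation of $(\cD,\cQ_k)$ of size $O(\ie\log^4\ie)$ can be constructed in $O(n\frac1{\eps^4}\plog\ie)$ time.
\end{corollary}

\section{Sampling from Terrains with Smooth Height}
\label{sec:smooth}

Let $B$ be a rectangle of diameter $d_\cD$. Let $h$ be $C^2$ with $h\ge z^->0$, and let $\lambda$ bound the absolute values of the eigenvalues of its Hessian. We assume that $h$ and its gradient can be evaluated in constant time. The ranges $\cR_2\times\R$ are the vertical cylinders over axis-parallel rectangles, so $k=2$. As in~\cite{Phi08}, we replace $h$ by lowered tangent planes.

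\begin{corollary}
\label{cor:smooth}
For such a terrain $\cD$, a weighted $\eps$-approximation of $(\cD,\cR_2\times\R)$ of size $O(\ie\log^2\ie)$ can be constructed in time
\[
O\Big(\Big(1+\frac{\lambda d_\cD^2}{z^-\eps}\Big)\frac1{\eps^4}\log^6\ie\Big).
\]
\end{corollary}

\begin{proof}
Let $q$ be the least positive integer with $q^2\ge\lambda d_\cD^2/(z^-\eps)$, and divide $B$ into a $q\times q$ grid. Every point is within $r=d_\cD/(2q)$ of the center of its cell. By Taylor's theorem, $h$ differs on the cell by at most $\lambda r^2/2$ from its tangent plane at the center. Lowering each plane by that amount gives a function $\tilde h$ with
\[
h\ \ge\ \tilde h\ \ge\ h-\lambda r^2\ \ge\ (1-\tfrac\eps4)h .
\]
The terrain of $\tilde h$ thus lies in $\cD$ and has at least a $1-\frac\eps4$ fraction of its volume. Hence the uniform measures on the two terrains differ by at most $\frac\eps4$ on every range. The new terrain consists of $q^2$ convex polytopes with six facets each. Apply Theorem~\ref{thm:main} to it with error $\frac\eps2$.
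\end{proof}

\end{document}
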